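\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ors}{R_<}

\begin{document}
\title{Ramsey Finite Ordered Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider graphs whose vertices are linearly ordered.
Such a graph $F$ is an \emph{ordered Ramsey graph} of $H$ if every $2$-coloring of its edges contains a monochromatic, order-preserving copy of $H$.
If only finitely many of these graphs $F$ are minimal, then $H$ is \emph{Ramsey finite}.
Rollin proved that the connected Ramsey finite ordered graphs are exactly the stars whose center comes first or last.
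He also proved that every Ramsey finite ordered graph is a star forest of a restricted kind and has a pseudoforest among its Ramsey graphs.

We give a short, self-contained proof of these results, with a forest in place of the pseudoforest.
It uses only Ramsey's theorem and the inequalities of Markov and Cauchy--Schwarz.
In particular, a half-page argument about the expected number of edges that have to be deleted from a random graph replaces the hypergraph container theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

By Ramsey's theorem every graph $H$ has a \emph{Ramsey graph}, that is, a graph whose edges cannot be split into two classes without copies of $H$.
This property passes to supergraphs, so it is determined by the minimal graphs that have it.
Whether their number is finite has been studied since the work of Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL76} and of Ne\v{s}et\v{r}il and R\"odl~\cite{NR78}.
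The results of R\"odl and Ruci\'nski~\cite{RR93,RR95} on random graphs imply that it is infinite whenever $H$ contains a cycle.

Rollin~\cite{Rollin} considered the same question for \emph{ordered graphs}.
These are graphs with linearly ordered vertex sets, where subgraphs and copies have to respect the order.
Let $\ors(H)$ be the set of \emph{ordered Ramsey graphs} of $H$, that is, of all ordered graphs in which each red-blue coloring of the edges yields a monochromatic copy of $H$.
A member of $\ors(H)$ is \emph{minimal} if it has no proper subgraph in $\ors(H)$.
We call $H$ \emph{Ramsey finite} if, up to isomorphism, there are finitely many minimal members.
The main result of~\cite{Rollin} determines the connected Ramsey finite ordered graphs and strongly restricts the disconnected ones.
Here we give a simpler proof.

\paragraph{Outline.}
After fixing notation we state two theorems on sparse Ramsey graphs, and then the results on Ramsey finiteness that they imply.
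The introduction ends with a comparison to earlier proofs.
Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:conclusion} records some further consequences.

\paragraph{Preliminary Remarks and Definitions.}
We assume throughout that $H$ has an edge, since otherwise $H$ is its own unique minimal Ramsey graph.
A graph without a copy of $H$ is \emph{$H$-free}.
We write $[n]=\{1,\ldots,n\}$ and say that $u$ is \emph{to the left} of $v$ if $u<v$.
An ordered star is a \emph{right star} if its center is its first vertex, and a \emph{left star} if its center is its last vertex.
A single vertex counts as both.
A \emph{monotone $P_3$} is a path $xyz$ with $x<y<z$, and a \emph{pseudoforest} is a graph with at most one cycle per component.

For a real number $\rho\geq1$ we call a graph \emph{$\rho$-sparse} if each of its subgraphs $J$ with at least one edge satisfies
\begin{equation}\label{eq:sparse}
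 |E(J)|-1\leq\rho\,(|V(J)|-2).
\end{equation}
The $1$-sparse graphs are exactly the forests.
The \emph{$2$-density} $m_2(G)$ is the maximum of $(|E(J)|-1)/(|V(J)|-2)$ over all subgraphs $J$ of $G$ on at least three vertices.
So if $G$ contains a cycle, then $m_2(G)>1$ and $G$ is $m_2(G)$-sparse.
For comparison with earlier work we also need the \emph{density} $m(G)$, which is the maximum of $|E(J)|/|V(J)|$ over all nonempty subgraphs $J$.

\paragraph{Sparse Ordered Ramsey Graphs.}
The first theorem says that a Ramsey graph of $H$ can be locally as sparse as $H$ itself.

\begin{theorem}\label{thm:local}
Let $\rho\geq1$, let $H$ be a $\rho$-sparse ordered graph, and let $t$ be a positive integer.
Then there is $F\in\ors(H)$ all of whose subgraphs on at most $t$ vertices are $\rho$-sparse.
\end{theorem}

The second says that it cannot be globally that sparse, unless $H$ is a forest.

\begin{theorem}\label{thm:global}
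If an ordered graph $H$ contains a cycle, then no member of $\ors(H)$ is $m_2(H)$-sparse.
\end{theorem}

For unordered graphs, statements of both kinds go back to R\"odl and Ruci\'nski~\cite{RR93,RR95}.
We prove both theorems from scratch.

\paragraph{Ramsey (In)Finiteness.}
If $H$ is Ramsey finite, then each of its Ramsey graphs contains one of bounded order.
A locally sparse Ramsey graph therefore contains a globally sparse one.
This leads to the main result.

\begin{theorem}\label{thm:main}
Let $H$ be a Ramsey finite ordered graph.
Then $\ors(H)$ contains a forest.
Moreover, all components of $H$ are right stars or all components of $H$ are left stars.
\end{theorem}

\begin{corollary}[{\cite[Corollary~17]{Rollin}}]\label{cor:connected}
Among connected ordered graphs, the Ramsey finite ones are precisely the left stars and the right stars.
\end{corollary}

Theorem~\ref{thm:main} is slightly stronger than its counterpart in~\cite{Rollin} (Theorem~11 and the paragraph preceding it), which provides a pseudoforest and allows components that form a monotone $P_3$.

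\paragraph{Earlier Proofs.}
The proof in~\cite{Rollin} has four main ingredients:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
 \item the hypergraph container theorem~\cite{BMS15,ST15}, applied in the manner of Nenadov and Steger~\cite{NS16},
 \item the theorem from~\cite{RR93} that $m(F)>m_2(H)$ for all Ramsey graphs $F$ of a graph $H$ with a cycle,
 \item a case analysis of colorings of ordered pseudoforests,
 \item graphs of large girth and chromatic number, which deal with the monotone $P_3$.
\end{enumerate}
We keep the counting and the union bound from~\cite{NS16}, but construct the containers directly in Lemma~\ref{lem:containers}.
We also take a slightly denser random graph and delete a few edges, as in Erd\H{o}s' classical argument~\cite{Er59}.
This bounds the $2$-density of small subgraphs rather than their density.
As a result (ii) is needed only in the special case given by Theorem~\ref{thm:global}, which follows from the standard device of taking unions and intersections of tight subgraphs.
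Further, we arrive at forests rather than pseudoforests.
So (iv) is not needed, and all that remains of (iii) are two of Rollin's colorings, applied to a forest.
The easy direction of Corollary~\ref{cor:connected} is as in~\cite{Rollin}.

The idea of encoding a container by a small subset, its \emph{fingerprint}, is due to Kleitman and Winston~\cite{KW82}.
Short proofs of the container theorem were found by Bernshteyn~\textit{et al.}~\cite{BDTT19} and by Nenadov and Pham~\cite{NP24}, both by induction on the uniformity, and by Campos and Samotij~\cite{CS24}.
Closest to our lemma is Theorem~B of~\cite{CS24}, from which we take the idea of judging a fingerprint by its effect on an auxiliary random set.
There an algorithm selects the fingerprint using a hard-core model, and sparsity of the containers follows from an inequality for decreasing families combined with Janson's inequality.
We use the expected number of necessary deletions instead, a choice we have not seen elsewhere.
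The container is then given by an explicit formula and is analyzed by one application of Cauchy--Schwarz, with no algorithm, induction, or concentration inequality.

A different route is taken by Reiher, R\"odl, and Schacht~\cite{RRS25}.
They deduce that unordered graphs with a cycle are not Ramsey finite from the girth Ramsey theorem of Reiher and R\"odl~\cite{RR23}.
That theorem also has an ordered version.
It gives much more information than Theorem~\ref{thm:local}, and its proof is much longer.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:local}}\label{sec:local}

Let $H$ be a $\rho$-sparse ordered graph with $h$ vertices and $k$ edges.
Let $n$ be large and put $p=n^{-1/\rho}$, so that $1/n\leq p\leq1/2$.
We identify ordered graphs on $[n]$ with their edge sets, and write $S+e$ and $S-e$ for $S\cup\{e\}$ and $S\setminus\{e\}$.
As usual, $G(n,p)$ contains each pair from $[n]$ independently with probability $p$.

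\begin{lemma}\label{lem:containers}
Let $\delta>0$.
One can assign to each $H$-free graph $S$ on $[n]$ a graph $C(S)$ on $[n]$ such that
\begin{enumerate}[label=(\alph*),itemsep=0pt]
 \item for each $H$-free graph $I$ on $[n]$ there is $S$ with $S\subseteq I\subseteq C(S)$ and $|S|\leq pn^2/\delta$,\label{enum:cover}
 \item each $C(S)$ contains $O(\sqrt{\delta}\,n^h)$ copies of $H$, where the implied constant depends only on $H$.\label{enum:few}
\end{enumerate}
\end{lemma}

\begin{proof}
For graphs $S$ and $X$ on $[n]$, where $S$ is $H$-free, let
\[
 \tau(S,X)=\min\bigl\{|D| : D\subseteq X\setminus S \text{ and } (S\cup X)\setminus D \text{ is $H$-free}\bigr\}.
\]
This is the number of deletions needed to make $S\cup X$ free of $H$ when the edges of $S$ are protected.
Clearly $0\leq\tau(S,X)\leq|X|$, and $\tau(S,X)$ does not decrease when $S$ grows.
Now let $X=G(n,p)$ and define
\[
 f(S)=\bE\,\tau(S,X),\qquad
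 C(S)=\bigl\{e : S+e \text{ is $H$-free and } f(S+e)\leq f(S)+\delta\bigr\}.
\]

\ref{enum:cover}
Choose $S\subseteq I$ maximizing $f(S)-\delta|S|$.
Comparing $S$ with $S+e$ for $e\in I$ gives $I\subseteq C(S)$.
Comparing it with $\emptyset$ gives $\delta|S|\leq f(S)\leq pn^2$.

\ref{enum:few}
Fix $S$, and for each outcome $X$ fix a set $D=D(X)$ attaining $\tau(S,X)$.
We claim that edges of $C(S)$ are rarely deleted:
\begin{equation}\label{eq:rare}
 \bP(e\in D)\leq2p\delta\qquad\text{for each } e\in C(S).
\end{equation}
Indeed, $\tau(S+e,X)-\tau(S,X)$ is a non-negative integer with mean at most $\delta$.
So the set $\mathcal{B}$ of outcomes for which it is positive has probability at most $\delta$.
If $e\in D(X)$, then $e\in X\setminus S$ and
\[
 \tau(S,X-e)\leq|D(X)-e|<\tau(S,X)\leq\tau(S+e,X)=\tau(S+e,X-e),
\]
that is, $X-e\in\mathcal{B}$.
On outcomes containing $e$ the map $X\mapsto X-e$ is injective, and $X$ is $p/(1-p)\leq2p$ times as likely as $X-e$.
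This proves~\eqref{eq:rare}.

Let $Y_e$ be the number of copies of $H$ in $X$ that contain the edge $e$.
A pair of copies of $H$ in $K_n$ with exactly $j$ common vertices and $\ell$ common edges contributes $\ell p^{2k-\ell}$ to $\sum_e\bE\,Y_e^2$, and there are $O(n^{2h-j})$ such pairs.
If $\ell\geq1$, then $\ell-1\leq\rho(j-2)$ by~\eqref{eq:sparse}, which means $p^{1-\ell}\leq n^{j-2}$.
Hence
\begin{equation}\label{eq:second}
 \sum_e\bE\,Y_e^2=O(n^{2h-2}p^{2k-1}).
\end{equation}
Suppose that $C(S)$ contains $M$ copies of $H$.
On average $Mp^k$ of them lie in $X$, and each of these has an edge in $D$.
So Cauchy--Schwarz, \eqref{eq:rare}, and~\eqref{eq:second} give
\[
 Mp^k\leq\bE\sum_{e\in C(S)\cap D}Y_e
 \leq\Bigl(\sum_{e\in C(S)}\bP(e\in D)\Bigr)^{1/2}\Bigl(\sum_e\bE\,Y_e^2\Bigr)^{1/2}
 =O(\sqrt{\delta}\,n^hp^k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
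Let $q=p\ln^3n$ and $G=G(n,q)$.
If a graph with $j\leq t$ vertices and $\ell\geq1$ edges violates~\eqref{eq:sparse}, then the expected number of its copies in $G$ is at most
\[
 n^jq^\ell=pn^2\cdot n^{j-2-(\ell-1)/\rho}\ln^{3\ell}n=o(pn^2).
\]
By Markov's inequality, with probability $1-o(1)$ there are at most $pn^2$ such subgraphs in $G$ altogether.
Deleting one edge from each leaves a graph whose subgraphs on at most $t$ vertices are $\rho$-sparse.
So it suffices to show that, with probability $1-o(1)$, we have $G\setminus Z\in\ors(H)$ for every set $Z$ of at most $pn^2$ edges.

Apply Lemma~\ref{lem:containers} with $\delta=1/\ln n$.
If some such $G\setminus Z$ splits into two $H$-free graphs, then by~\ref{enum:cover} the graph $G$ is contained in a set of the form
\[
 U=C(S)\cup C(S')\cup Z,\qquad |S|,|S'|,|Z|\leq pn^2\ln n.
\]
There are at most $(n^2)^{3pn^2\ln n}=\exp(6pn^2\ln^2n)$ sets of this form.
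We show that each of them misses a constant fraction of all pairs.

By Ramsey's theorem there is $r$ with $K_r\in\ors(H)$.
Both $C(S)$ and $C(S')$ contain $o(n^h)$ copies of $H$ by~\ref{enum:few}, and $|Z|=o(n^2)$.
So only $o(n^r)$ of the $r$-subsets of $[n]$ contain one of these copies or an edge of $Z$.
Every other $r$-subset contains a pair outside $U$, as otherwise $K_r$ would be a union of two $H$-free graphs.
A pair lies in at most $n^{r-2}$ of the $r$-subsets.
Hence at least $\gamma n^2$ pairs lie outside $U$, where $\gamma=1/(2\cdot r!)$.

Thus $\bP(G\subseteq U)\leq\exp(-\gamma qn^2)$, and the probability that $G$ lies in some $U$ is at most
\[
 \exp\bigl(6pn^2\ln^2n-\gamma pn^2\ln^3n\bigr)=o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}

We ignore the orderings in this proof.
Let $\rho=m_2(H)>1$ and $\sigma(J)=\rho(|V(J)|-2)-(|E(J)|-1)$.
Call a graph $J$ \emph{tight} if it has an edge and $\sigma(J)=0$.
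For instance, $K_2$ is tight.
If two tight subgraphs $J$, $J'$ of a $\rho$-sparse graph share an edge, then $J\cup J'$ and $J\cap J'$ are tight.
Indeed, $\sigma(J\cup J')$ and $\sigma(J\cap J')$ are non-negative and sum to $\sigma(J)+\sigma(J')=0$.

By the definition of $m_2(H)$ there is a tight subgraph of $H$ with more than one edge.
Let $K$ be one with the fewest edges.
Since $\rho>1$, it has at least three edges.
We show by induction on $|E(F)|$ that every $\rho$-sparse graph $F$ has a $2$-coloring without monochromatic copies of $K$, and hence without monochromatic copies of $H$.

We may assume that $|E(F)|\geq2$.
Among the tight subgraphs of $F$ that miss at least one edge of $F$, choose $T$ with the most edges, and let $W=E(F)\setminus E(T)$.
Color $T$ by induction.
Call a copy of $K$ \emph{mixed} if it has edges both in $T$ and in $W$.
If there is no mixed copy, then color $W$ by induction as well and we are done.

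Otherwise consider any mixed copy $A$.
Both $A\cap T$ and $A\cup T$ are tight.
So $A\cap T$ has exactly one edge by the choice of $K$, and $W\subseteq E(A)$ by the choice of $T$.
In particular $|W|=|E(K)|-1\geq2$.
Color $W$ in any way that uses both colors.
Then no mixed copy is monochromatic, since each of them contains $W$, and $W$ is too small to contain a copy of $K$.\qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:connected}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that all minimal members of $\ors(H)$ have at most $t$ vertices.
Let $\rho=m_2(H)$ if $H$ contains a cycle and $\rho=1$ otherwise.
The graph given by Theorem~\ref{thm:local} contains a minimal member $F$ of $\ors(H)$, and $F$ is $\rho$-sparse since it has at most $t$ vertices.
By Theorem~\ref{thm:global} there is no cycle in $H$.
Therefore $\rho=1$ and $F$ is a forest.

We consider two colorings of $F$, each of which has to contain a monochromatic copy of $H$.
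First take a proper $2$-coloring of the vertices and give each edge the color of its left endpoint.
No monotone $P_3$ is monochromatic, so no vertex of $H$ has neighbors on both sides.

Next choose a root in each component of $F$.
Color an edge red if its left endpoint is the parent of its right endpoint, and blue otherwise.
Each vertex has at most one red edge going to the left and at most one blue edge going to the right.
If there is a red copy of $H$, then the right endpoint of any edge of $H$ has only one neighbor to the left in $H$, and none to the right by the first coloring.
So it is a leaf, and all components of $H$ are right stars.
In the same way, if there is a blue copy, then all components of $H$ are left stars.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:connected}]
By Theorem~\ref{thm:main} and symmetry it remains to show that a right star $H$ with $k$ edges is Ramsey finite.
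The right star with $2k-1$ edges is in $\ors(H)$ by the pigeonhole principle.
In an ordered graph not containing this star, each vertex is the left endpoint of at most $2k-2$ edges.
Splitting these edges between the two colors as evenly as possible avoids monochromatic copies of $H$.
So $\ors(H)$ has exactly one minimal member.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

Our proof bypasses the two intermediate results, Theorems~9 and~10 of~\cite{Rollin}, on which the original one is built.
Both can be recovered in a few lines.

\paragraph{Random ordered graphs.}
Theorem~9 of~\cite{Rollin} concerns an ordered graph $H$ with two adjacent edges.
It states that, for $p=n^{-1/m_2(H)}$ and a large constant $c$, the graph $G=G(n,cp)$ is in $\ors(H)$ with probability $1-o(1)$.
To see this, use Lemma~\ref{lem:containers} with $\rho=m_2(H)\geq1$ and a small constant $\delta$.
As in Section~\ref{sec:local}, each $C(S)\cup C(S')$ misses at least $\gamma n^2$ pairs.
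If $G\notin\ors(H)$, then $S\cup S'\subseteq G\subseteq C(S)\cup C(S')$ for some disjoint $S$, $S'$ of size at most $pn^2/\delta$.
This has probability at most
\[
 e^{-\gamma cpn^2}\sum_{s\leq2pn^2/\delta}\binom{n^2}{s}(2cp)^s
 \leq\bigl(e^{1-\gamma c}(2c)^{2/\delta}\bigr)^{pn^2},
\]
which tends to $0$ if $c$ is large.

\paragraph{Densities.}
Theorem~10 of~\cite{Rollin} says that a Ramsey finite $H$ has some $F\in\ors(H)$ with $m(F)\leq m_2(H)$.
If $H$ has two adjacent edges, then $m_2(H)\geq1$ and the forest from Theorem~\ref{thm:main} will do.
If $H$ has at least two edges and they are pairwise disjoint, then $m_2(H)=1/2$.
In this case replace the vertices of some $K_r\in\ors(H)$ by consecutive blocks of $r$ vertices, and join any two blocks by one edge, using no vertex twice.
Monochromatic copies of $H$ lift from $K_r$, so this is a Ramsey graph of density $1/2$.

\paragraph{The asymmetric case.}
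Let $H$ and $H'$ be ordered forests, and apply Theorem~\ref{thm:local} with $\rho=1$ to a disjoint union of the two.
This gives ordered graphs of arbitrarily large girth in which every coloring has a red $H$ or a blue $H'$.
If only finitely many ordered graphs are minimal with this coloring property, then one of them must be a forest.
These two statements are Conjectures~1 and~4 of~\cite{Rollin}.
They also follow from the ordered girth Ramsey theorem~\cite{RR23,RRS25}.

\paragraph{Disconnected ordered graphs.}
As in~\cite{Rollin}, the condition obtained for disconnected graphs is only shown to be necessary.
By Theorem~\ref{thm:main} and symmetry, a complete classification amounts to answering the following.

\begin{question}
Which ordered forests of right stars are Ramsey finite?
\end{question}

\end{document}
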